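\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tp}{tp}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\av}{{\bar a}}
\newcommand{\bv}{{\bar b}}
\newcommand{\thorn}{\textnormal{\th}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0
  \hbox to 0pt{\hss$#1\mid$\hss}%
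  \lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\Nind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0
  \hbox to 0pt{\hss$#1\nmid$\hss}%
  \lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\nind}{\mathop{\mathpalette\Nind{}}\nolimits}

\title{Geometric fields, minimal types, and independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fornasiero, Kaplan, and Matthews proved that a geometric theory of fields is strongly minimal if it is stable, has SU-rank~1 if it is simple, and is surgical if it is rosy.
We give a short, uniform proof of these three results, by expressing an arbitrary nonalgebraic element in terms of four realizations of one minimal type.
The argument shows that algebraic independence is the only real-strict independence relation on a geometric field.
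\end{abstract}

\maketitle

\section*{Introduction}
\subsection*{Minimality in geometric fields}
Let $T$ be a complete theory of infinite fields, possibly with additional structure.
One says that $T$ is a \textbf{geometric theory of fields} if the model-theoretic algebraic closure $\acl$ is a pregeometry on each of its models.
Algebraically closed, pseudofinite, $p$-adic, and o-minimal fields all have such theories.

In general, exchange for $\acl$ is much weaker than having rank one: an equivalence relation with infinitely many infinite classes is stable and satisfies exchange, but has rank two.
Fornasiero, Kaplan, and Matthews discovered that this cannot happen in a field~\cite[Theorem A]{FKM26}.
The purpose of this note is to give a simpler proof of their theorem.

\begin{thmA}[Theorems~\ref{thm:stable},~\ref{thm:simple}, and~\ref{thm:rosy}]\label{theoremA}
Among geometric theories of fields,
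\begin{enumerate}
\item the stable ones are strongly minimal;
\item the simple ones are supersimple of SU-rank~1;
\item the rosy ones are superrosy of \thorn-rank~1, and surgical.
\end{enumerate}
\end{thmA}

Here \textbf{surgical} has Gagelman's meaning~\cite{Ga05}: no definable equivalence relation on a definable set $X$ has infinitely many classes of dimension $\dim X$.
The two conclusions in (3) are known to be equivalent~\cite[Proposition A.4]{FKM26}, but we prove each directly.

The proof in~\cite{FKM26} constructs trees of definable sets witnessing instability, non-simplicity, or non-rosiness.
For (1), that argument, found jointly with Walsberg, is already short.
Parts (2) and (3) each split into two cases, with a different tree in each case.
Kaplan, Matthews, and Walsberg later found much simpler tree constructions for sets with interior in a suitable topology, and applied them to large fields~\cite{KMW26}; they do not derive Theorem~\ref{theoremA} in that setting.

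\subsection*{One minimal type suffices}
Our proof uses no trees, local ranks, or elimination of $\exists^\infty$.
It combines two observations.
First, local character provides a nonalgebraic type $p$ whose forking extensions are all algebraic (Lemma~\ref{lem:minimal}).
Second, exchange lets us write any nonalgebraic element as $(a-d)/(b-c)$, with $a,b,c,d$ algebraically independent realizations of $p$ (Lemma~\ref{lem:four}).
Such a quadruple does not fork, so neither does the quotient.
Only the axioms of independence are involved, and so we obtain a statement about all geometric fields, rosy or not:

\begin{thmA}[Theorem~\ref{thm:unique}]\label{theoremB}
In a geometric theory of fields, every real-strict independence relation coincides with $\acl$-independence.
\end{thmA}

Neither observation is new in itself.
The first is folklore, and studying a structure through a minimal type is a standard method of geometric stability theory; see~\cite{Pi96}.
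Quotients of differences were used in~\cite{DMS10,Fo11,JY23}, and Lemma~\ref{lem:four} adapts to complete types the rank computation in~\cite[Lemmas 2.1 and 2.2]{FKM26}.
The easier half of Theorem~\ref{theoremB}, that real-strict independence implies $\acl$-independence, is~\cite[Lemma 1.12]{FKM26}.
Our contribution is to put the two observations together, which gives the other half and replaces the tree constructions.
We prove all of these ingredients below, and assume no result from~\cite{FKM26}.

\section{Independence relations and minimal types}
In this section, $\M$ is a monster model of an arbitrary complete theory $T$ with no finite models.
Parameter sets are small, juxtaposition denotes union, and $a_{<i}$ abbreviates $(a_1,\ldots,a_{i-1})$.
We often use that a nonalgebraic $1$-type has realizations outside any given small set.

We take \textbf{independence relation} in the sense of Adler~\cite{Ad09}.
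All we need to know about such a relation $\ind$, on $\M$ or on $\M^{\eq}$, is that it is automorphism-invariant and symmetric, has finite character, and satisfies:
\begin{enumerate}
\item \textbf{Chain rule:} $A\ind_C BD$ if and only if $A\ind_C B$ and $A\ind_{CB}D$.
\item \textbf{Closure:} $A\ind_C B$ implies $A\ind_C\acl(BC)$.
\item \textbf{Full existence:} given $A,B,C$, some conjugate $A'$ of $A$ over $C$ satisfies $A'\ind_C B$.
\item \textbf{Local character:} given $A$, there is a cardinal $\kappa(A)$ such that every $B$ has a subset $D$ with $|D|<\kappa(A)$ and $A\ind_D B$.
\end{enumerate}
For symmetry and full existence, see~\cite[Theorem 2.5 and Remark 1.2]{Ad09}.
The chain rule packages Adler's monotonicity, base monotonicity, normality, and transitivity axioms.
Closure follows from his extension axiom, since automorphisms over $BC$ preserve the set $\acl(BC)$.
We use symmetry and monotonicity without comment.

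Full existence for $A=\emptyset$ and closure give $\acl(C)\ind_C B$ for all $B$ and $C$.
Iterating the chain rule gives, for $\av=(a_1,\ldots,a_n)$,
\begin{equation}\label{eq:chain}
\av\ind_C B\iff a_i\ind_{Ca_{<i}}B\text{ for all }i\leq n.
\end{equation}

An independence relation on $\M$ is \textbf{real-strict} if $a\ind_C a$ holds only when $a\in\acl(C)$.
By closure, we then have
\begin{equation}\label{eq:strict}
a\ind_C B\text{ and }a\notin\acl(C)\implies a\notin\acl(BC).
\end{equation}
An independence relation on $\M^{\eq}$ satisfying the same condition for $\acl^{\eq}$ is \textbf{strict}; its restriction to $\M$ is a real-strict independence relation.
The hypotheses of Theorem~\ref{theoremA} enter only through the following basic results.

\begin{fact}\label{fact:basic}\
\begin{enumerate}
\item For simple $T$, forking independence is a strict independence relation on $\M^{\eq}$~\cite{KP97,Ad09}.
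\item For rosy $T$, \thorn-forking independence is a strict independence relation on $\M^{\eq}$~\cite{On06,Ad09}.
\item A stable theory is simple, and each of its complete types over a model has a unique nonforking extension to any larger set~\cite[Chapter 8]{TZ12}.
\end{enumerate}
\end{fact}

\subsection{Ranks}
Let $\ind$ be an independence relation on $\M^{\eq}$, and let $U$ be the associated foundation rank.
For finite $k$, we have $U(e|C)\geq k$ exactly when there is a chain $C=C_0\subseteq\cdots\subseteq C_k$ with $e\nind_{C_j}C_{j+1}$ for all $j<k$.
We write $U(T)$ for the supremum of $U(a|\emptyset)$ over $a\in\M$.
For forking this is the \textbf{SU-rank}, and for \thorn-forking it is the \textbf{\thorn-rank}.
A simple (respectively, rosy) theory is \textbf{supersimple} (respectively, \textbf{superrosy}) when the corresponding rank takes an ordinal value on all $e\in\M^{\eq}$.

\subsection{Minimal types}
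Let $\ind$ be an independence relation on $\M$.
We call a nonalgebraic type $p\in S_1(C)$ \textbf{minimal} for $\ind$ if, for all $B$,
\[
a\models p\text{ and }a\notin\acl(BC)\implies a\ind_C B.
\]
Stationarity is not required.

\begin{lemma}\label{lem:minimal}
Every independence relation on $\M$ has a minimal type.
\end{lemma}
\begin{proof}
Suppose not.
Fix $a\in\M\setminus\acl(\emptyset)$ and an infinite regular cardinal $\kappa\geq\kappa(a)$.
Whenever $a\notin\acl(C)$, the type $\tp(a|C)$ fails to be minimal, so by invariance there is $B\supseteq C$ with $a\notin\acl(B)$ and $a\nind_C B$.
The condition $a\notin\acl(C)$ is preserved by unions of chains.
Starting from $C_0=\emptyset$ and taking unions at limits, we therefore obtain an increasing chain $(C_i)_{i\leq\kappa}$ with $a\nind_{C_i}C_{i+1}$ for all $i<\kappa$.
Local character gives $D\subseteq C_\kappa$ with $|D|<\kappa$ and $a\ind_D C_\kappa$.
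By regularity, $D\subseteq C_i$ for some $i<\kappa$.
The chain rule now gives $a\ind_{C_i}C_{i+1}$, a contradiction.
\end{proof}

\section{Independence in geometric fields}
From now on, $T$ is a geometric theory of fields, and $\rk$ is the rank function of the pregeometry $\acl$ on $\M$.
The \textbf{dimension} of a nonempty definable set $X\subseteq\M^n$ is the largest value of $\rk(\av|C)$ for $\av\in X$, where $C\subseteq\M$ is any set over which $X$ is defined.
Elements and parameters are real unless we say otherwise.
The field operations are needed only for the next lemma.

\begin{lemma}\label{lem:four}
Let $q\in S_1(B)$ be nonalgebraic and let $\alpha\notin\acl(B)$.
Then there are realizations $a,b,c,d$ of $q$ with
\[
\rk(a,b,c,d|B)=4,\qquad \alpha=(a-d)/(b-c).
\]
\end{lemma}
\begin{proof}
Choose $a,b\models q$ with $\rk(\alpha,a,b|B)=3$, and put $t\coloneqq a-\alpha b$.
The triples $(\alpha,a,b)$ and $(\alpha,t,b)$ are interdefinable, so $\rk(\alpha,t,b|B)=3$.
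Hence $\tp(b|B\alpha t)$ is nonalgebraic, and it has a realization $c$ with $\rk(\alpha,t,b,c|B)=4$.
An automorphism over $B\alpha t$ sending $b$ to $c$ sends $a=t+\alpha b$ to $d\coloneqq t+\alpha c$, so $c$ and $d$ realize $q$.
Since $b\neq c$, we have $\alpha=(a-d)/(b-c)$.
Thus $\alpha,t,b,c\in\dcl(a,b,c,d)$, which forces $\rk(a,b,c,d|B)=4$.
\end{proof}

\subsection{Real-strict independence is algebraic independence}

\begin{proposition}\label{prop:key}
Let $\ind$ be a real-strict independence relation on $\M$.
If $\alpha\notin\acl(B)$, then $\alpha\ind_\emptyset B$.
\end{proposition}
\begin{proof}
Take a minimal type $p\in S_1(C)$, by Lemma~\ref{lem:minimal}.
Conjugates of $p$ are minimal too, so by full existence we may assume that $C\ind_\emptyset B\alpha$.
Then $\alpha\ind_\emptyset C$ and $\alpha\ind_B C$, and the latter gives $\alpha\notin\acl(BC)$ by~\eqref{eq:strict}.

Apply Lemma~\ref{lem:four} to a nonalgebraic extension of $p$ to $BC$.
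We get a tuple $\av=(a_1,\ldots,a_4)$ of realizations of $p$ with $\alpha\in\dcl(\av)$ and $a_i\notin\acl(BCa_{<i})$ for each $i$.
Minimality gives $a_i\ind_C Ba_{<i}$, and hence $a_i\ind_{Ca_{<i}}B$.
So $\av\ind_C B$ by~\eqref{eq:chain}, and $\alpha\ind_C B$ by closure.
Since also $\alpha\ind_\emptyset C$, the chain rule yields $\alpha\ind_\emptyset B$.
\end{proof}

\begin{thm}\label{thm:unique}
Let $\ind$ be a real-strict independence relation on $\M$.
For all finite tuples $\av$ and all $B,C$,
\[
\av\ind_C B\iff\rk(\av|BC)=\rk(\av|C).
\]
By finite character, this determines $\ind$.
\end{thm}
\begin{proof}
Neither side changes if we replace $\av$ by a maximal subtuple that is $\acl$-independent over $C$; for the left side, this is closure.
So assume that $a_i\notin\acl(Ca_{<i})$ for each $i$.
Then $a_i\ind_{Ca_{<i}}B$ if and only if $a_i\notin\acl(BCa_{<i})$, by~\eqref{eq:strict} in one direction, and by Proposition~\ref{prop:key} and the chain rule in the other.
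Now apply~\eqref{eq:chain}.
\end{proof}

Passing to imaginaries and ranks is routine.

\begin{corollary}\label{cor:rank}
For any strict independence relation $\ind$ on $\M^{\eq}$, all ranks $U(e|C)$ with $e\in\M^{\eq}$ and $C\subseteq\M^{\eq}$ are finite, and $U(T)=1$.
\end{corollary}
\begin{proof}
Proposition~\ref{prop:key} remains true for $B\subseteq\M^{\eq}$ and $\alpha\in\M\setminus\acl^{\eq}(B)$.
Indeed, choose a real set $B'$ with $B\subseteq\dcl^{\eq}(B')$ and a realization $\alpha'\notin\acl(B')$ of $\tp(\alpha|B)$.
Then $\alpha'\ind_\emptyset B'$, so $\alpha\ind_\emptyset B$ by closure and invariance.

Now let $e\in\dcl^{\eq}(\av)$, where $\av\in\M^n$, and suppose that $C\subseteq B\subseteq\M^{\eq}$ and $e\nind_C B$.
By closure and~\eqref{eq:chain}, we have $a_i\nind_{Ca_{<i}}B$ for some $i$.
Then $a_i$ is not algebraic over $Ca_{<i}$, but by the first paragraph and the chain rule it is algebraic over $Ba_{<i}$.
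Along an increasing chain of parameter sets, this can happen at most once for each $i$.
Thus $U(e|C)\leq n$ for all $C$, and in particular $U(T)\leq1$.
Equality holds because $a\nind_\emptyset a$ for $a\in\M\setminus\acl(\emptyset)$.
\end{proof}

\subsection{Stability, simplicity, and rosiness each force rank one}

\begin{thm}\label{thm:stable}
A stable geometric theory of fields is strongly minimal.
\end{thm}
\begin{proof}
Let $X\subseteq\M$ be definable, and let $p\in S_1(C)$ be minimal for forking independence.
Choose a small model $N\supseteq C$ over which $X$ is defined, and a nonalgebraic extension $q\in S_1(N)$ of $p$.
Nonalgebraic extensions of $q$ do not fork over $C$, hence not over $N$.
By Fact~\ref{fact:basic}(3), $q$ has just one nonalgebraic extension to each set containing $N$.
Matching coordinates one at a time, we see that all quadruples of realizations of $q$ with rank $4$ over $N$ have the same type over $N$.
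By Lemma~\ref{lem:four}, all elements outside $N=\acl(N)$ then have the same type over $N$.
So one of $X$ and $\M\setminus X$ is contained in $N$, and is finite by saturation.
\end{proof}

\begin{thm}\label{thm:simple}
A simple geometric theory of fields is supersimple of SU-rank~1.
\end{thm}
\begin{proof}
Apply Corollary~\ref{cor:rank} to forking independence, using Fact~\ref{fact:basic}(1).
\end{proof}

\begin{thm}\label{thm:rosy}
A rosy geometric theory of fields is superrosy of \thorn-rank~1, and surgical.
\end{thm}
\begin{proof}
Let $\ind$ be \thorn-forking independence.
The first assertion follows from Corollary~\ref{cor:rank} and Fact~\ref{fact:basic}(2).

For the second, let $E$ be an equivalence relation on a set $X\subseteq\M^n$ of dimension $k$, both definable over $C\subseteq\M$, and put
\[
S\coloneqq\{(\av,\bv)\in E:\rk(\av,\bv|C)\geq2k\}.
\]
This set is type-definable over $C$, since $\acl$-independence over $C$ of any given $2k$ coordinates is a type-definable condition.
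Let $\pi\colon S\to X/E$ send a pair to its common class.
Every class $Y$ of dimension $k$ lies in $\pi(S)$: take $C'\supseteq C$ over which $Y$ is defined, then $\av\in Y$ of rank $k$ over $C'$, and then $\bv\in Y$ of rank $k$ over $C'\av$.

It remains to see that $\pi(S)$ is finite.
If $(\av,\bv)\in S$, then $\rk(\av|C\bv)=\rk(\av|C)=k$, so $\av\ind_C\bv$ by Theorem~\ref{thm:unique}.
The imaginary $e\coloneqq\pi(\av,\bv)$ is definable both over $C\av$ and over $C\bv$.
Closure gives $e\ind_C e$, and so $e\in\acl^{\eq}(C)$.
Thus the type-definable set $\pi(S)$ is small, and it is finite by compactness.
\end{proof}

\section{Final remarks}
\begin{remark}
Commutativity of multiplication plays no role, provided the quotient in Lemma~\ref{lem:four} is read as $(a-d)(b-c)^{-1}$.
Theorems~\ref{theoremA} and~\ref{theoremB} therefore hold for expansions of infinite division rings whose theories satisfy exchange.
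\end{remark}

\begin{remark}
The authors of~\cite{FKM26} raise the question of whether the simple case can be deduced from the rosy case without knowing in advance that forking and \thorn-forking agree~\cite[Remark 2.14]{FKM26}.
We do not deduce one statement from the other, but both are instances of Corollary~\ref{cor:rank}, so no comparison of the two notions is needed.
\end{remark}

\end{document}
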